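\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\concomp}{\mathrm{ConComp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Concurrent Composition Theorems for\\ Computational Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interactive mechanisms that satisfy statistical differential privacy can be run concurrently at no extra cost in privacy. We show that this is false for computational differential privacy (CDP), and we show how to repair it.

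Assuming oblivious transfer, the exact optimal composition bound for $k$ concurrent $(\eps,\delta)$-CDP mechanisms is the group privacy bound. Advanced composition fails, and for $\delta>0$ so does basic composition. Our main theorem is an unconditional remedy. If each mechanism halts with probability $p$ before each answer, then the privacy loss is $O(\eps\sqrt{(k/p)\log(1/\delta')})$, for every interleaving and any number of rounds. Under a standard assumption this rate is optimal.

It follows that when $k$ clients drop out at rate $p$, no cryptographic protocol can count their bits with error $o(\sqrt{pk}/\eps)$ while protecting each client against all other parties. We also show that any mechanisms whose concurrent composition has distinguishing advantage above a constant times $\eps\sqrt{k}$ yield a key-agreement protocol.
\end{abstract}

\section{Introduction}

\subsection{Computational Differential Privacy}

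Differential privacy \cite{DMNS06} limits how well any test can tell apart two \emph{neighboring} datasets, meaning datasets that differ in one person's data. Computational differential privacy \cite{BNO08,MPRV09} imposes the limit on efficient tests only. It is the guarantee one obtains when a private system is built with cryptography, for example when a trusted curator is replaced by secure multiparty computation. Such systems are typically interactive.

All objects below depend on a security parameter $\kappa$, and \emph{efficient} means computable by randomized circuits of size $\poly(\kappa)$. An \emph{interactive mechanism} $\cM$ is an efficient algorithm that holds a dataset, keeps a hidden state, and answers a sequence of queries. An \emph{adversary} $B$ chooses the queries adaptively and then accepts or rejects.

\begin{definition}[Computational differential privacy \cite{MPRV09}]\label{def.cdp}
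An interactive mechanism $\cM$ is \emph{$(\eps,\delta)$-CDP} if for every polynomial size bound there is a negligible function $\negl$ such that, for all adversaries $B$ within that bound and all neighboring $x,x'$,
\[
\Pr[B\text{ accepts }\cM(x')]\le e^{\eps}\Pr[B\text{ accepts }\cM(x)]+\delta+\negl(\kappa).
\]
\end{definition}

As usual we take $\eps=O(\log\kappa)$, so that $e^\eps\negl(\kappa)$ is negligible. Dropping the efficiency requirements and the negligible term gives the statistical notion, $(\eps,\delta)$-DP.

\subsection{Concurrent Composition}

\begin{definition}[Concurrent composition \cite{VW21}]
The mechanism $\concomp(\cM_1,\ldots,\cM_k)$ runs $\cM_1,\ldots,\cM_k$ on its dataset with independent coins. On query $(i,q)$ it passes $q$ to $\cM_i$ and returns the answer.
\end{definition}

The adversary may thus feed the answers of one mechanism into another, in any order. Throughout, $k\le\poly(\kappa)$. Given an adversary $B$ and neighboring datasets $x^0,x^1$, we write $P_b$ for the probability that $B$ accepts the composition on $x^b$.

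For statistical privacy, interleaving gives the adversary nothing. Vadhan and Wang \cite{VW21} proved this for $\delta=0$. Lyu \cite{Lyu22} and Vadhan and Zhang \cite{VZ23} proved it for all $\delta$, the latter in the generality of $f$-DP.

\begin{theorem}[\cite{VW21,Lyu22,VZ23}]\label{thm.stat}
Every composition theorem for noninteractive $(\eps,\delta)$-DP mechanisms also holds for the concurrent composition of interactive $(\eps,\delta)$-DP mechanisms with finite communication.
\end{theorem}

In particular, advanced composition \cite{DRV10} applies: for $k\le 1/\eps^2$ the composition is $(O(\eps\sqrt{k\log(1/\delta')}),\,k\delta+\delta')$-DP. The proofs of Theorem~\ref{thm.stat} simulate each mechanism by an interactive post-processing of a noninteractive one. That post-processing need not be efficient, so it cannot be used in a computational reduction. To our knowledge, the only general bound available for CDP is the hybrid argument of \cite{VW21}, which has the form of group privacy. To state it sharply, let
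\[
\phi_{\eps,\delta}(a)=\min\{1,\ e^\eps a+\delta,\ 1-e^{-\eps}(1-a-\delta)\},
\]
and let $\phi^{\circ k}$ denote the $k$-fold iterate of $\phi$.

\begin{proposition}[Hybrid bound, after \cite{VW21}]\label{prop.hybrid}
If $\cM_1,\ldots,\cM_k$ are $(\eps,\delta)$-CDP, then every efficient adversary satisfies $P_1\le\phi_{\eps,\delta+\negl}^{\circ k}(P_0)$.
\end{proposition}

\paragraph{Open Question.} Does Theorem~\ref{thm.stat} hold for CDP? If not, what is the right bound, and can CDP mechanisms be made to compose at the $\sqrt k$ rate?

\subsection{Our Results on Concurrent Composition}

Our first result is that the hybrid bound is the optimal composition theorem for CDP. By oblivious transfer (OT) we mean semi-honest OT.

\begin{theorem}[Group privacy is optimal]\label{thm.fail}
Assume OT exists. For all $k,\eps,\delta$ and $\alpha\in[0,1]$, there are $(\eps,\delta)$-CDP mechanisms $\cM_1,\ldots,\cM_k$ on a one-bit dataset, and an efficient adversary, such that
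\[
P_0=\alpha\pm\negl\qquad\text{and}\qquad P_1=\phi_{\eps,\delta}^{\circ k}(\alpha)\pm\negl .
\]
\end{theorem}

Two cases are worth recording.
\begin{itemize}
\item For $\delta=0$ and $\alpha=e^{-k\eps}/2$ we get $P_1\approx1/2$. So for $1\le k\eps=O(\log\kappa)$ the composition is not even $(k\eps-1,1/4)$-CDP, and advanced composition fails.
\item For $\alpha=0$ we get $P_1\approx\delta(e^{k\eps}-1)/(e^\eps-1)$, as long as this is at most $1/2$. So the additive parameter can grow exponentially in $k$, and basic composition fails.
\end{itemize}
The attack is short: the mechanisms are the parties of a secure computation, and the adversary delivers their messages. Our main result is that a simple modification, borrowed from parallel repetition \cite{Hai13}, limits this attack and every other one.

\begin{definition}[Halting mechanisms]
The \emph{$p$-halting version} of a mechanism tosses a fresh coin on each query. With probability $p$ it halts, and answers this and all later queries with a special symbol $\bot$. Otherwise it answers as the original mechanism does. We call such a mechanism \emph{$p$-halting}.
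\end{definition}

The halting version of an $(\eps,\delta)$-CDP mechanism is $(\eps,\delta)$-CDP, since an adversary can toss the halting coins itself.

\begin{theorem}[Concurrent composition for halting mechanisms]\label{thm.main}
For $i=1,\ldots,k$, let $\cM_i$ be $p_i$-halting and $(\eps_i,\delta_i)$-CDP with $\eps_i\le1$. Let $1/\poly(\kappa)\le\delta'\le1$, and put
\[
\nu^2=\sum_{i=1}^k\frac{(e^{\eps_i}-1)^2}{p_i},\qquad
\eps'=16\nu\sqrt{\ln(3/\delta')}+256\nu^2 .
\]
If $\eps'=O(\log\kappa)$, then $\concomp(\cM_1,\ldots,\cM_k)$ is $\big(\eps',\ \delta'+20e^{\eps'}\sum_i\delta_i\big)$-CDP.
\end{theorem}

The theorem needs no cryptographic assumption and does not depend on the number of rounds. With equal parameters and $\eps'\le1$, it gives
\[
\Big(O\big(\eps\sqrt{(k/p)\log(1/\delta')}\big),\ \delta'+O(k\delta)\Big)\text{-CDP}.
\]
Halting need not prevent an honest analyst from finishing. If a session has $r$ queries, take $p=1/(2r)$ and offer $J$ independent copies of each mechanism. An analyst who restarts after each halt fails with probability at most $2^{-J}$, and $\nu=O(\eps\sqrt{krJ})$.

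The rate in Theorem~\ref{thm.main} cannot be improved.

\begin{theorem}[Optimality of the rate]\label{thm.tight}
Assume constant-round OT exists. There is a constant $c>0$ such that the following holds. Let $\eps\le1$, $p\le c$, $\delta'\ge1/\poly(\kappa)$ and $e^{-pk}\le\delta'\le c\min\{1,\eps^2k/p\}$. Put $\eps'=c\,\eps\sqrt{(k/p)\ln(1/\delta')}$, and suppose $\eps'=O(\log\kappa)$. Then there are $k$ mechanisms, each $p$-halting and $(\eps,0)$-CDP, whose concurrent composition is not $(\eps',\delta')$-CDP.
\end{theorem}

In distributed systems, halting happens whether or not one wants it, because clients drop out. Counting $k$ private bits requires error $\Omega(\sqrt k)$ with statistical privacy against all other parties \cite{BNO08,CSS12}, while secure computation achieves error $O(1/\eps)$. Theorem~\ref{thm.main} shows that a constant dropout rate removes this advantage, whatever cryptography is used.

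\begin{corollary}[Counting with dropouts]\label{cor.drop}
Let $k$ clients with bits $x_1,\ldots,x_k$ run an efficient protocol through a server. Before each of its messages, a client drops out permanently with probability $p$, independently of everything else. Suppose that, in the presence of these dropouts, each client is $(\eps,0)$-CDP against the semi-honest coalition of the server and all other clients, where $\eps\le1$.

Let $U$ be a set of clients determined by the dropout coins, such as the survivors of a protocol with a fixed schedule. Suppose that on every input, with probability at least $0.9$, we have $|U|\ge k/2$ and the server's output is within $\alpha$ of $\sum_{i\in U}x_i$. Then for all large $\kappa$,
\[
\alpha+1=\Omega\big(\min\{k,\sqrt{pk}/\eps\}\big).
\]
\end{corollary}

Finally, the public-key assumption in Theorem~\ref{thm.fail} cannot be avoided.

\begin{theorem}[Failure of composition implies key agreement]\label{thm.ka}
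There is a constant $C$ such that the following holds. Let $\cM_1,\ldots,\cM_k$ be $(\eps,0)$-CDP, with $1/\poly(\kappa)\le\eps\le1$. If an efficient adversary achieves $P_1-P_0\ge C\eps\sqrt k$ for all large $\kappa$, then an efficient key-agreement protocol exists.
\end{theorem}

Theorem~\ref{thm.ka} concerns the distinguishing advantage, and does not cover violations that appear only for small $\delta'$. We leave that case open, along with the gap between key agreement and OT. All of our statements are in the nonuniform model, and we have not optimized constants.

\subsection{Random Halting and Passive Tracking}

We outline the proof of Theorem~\ref{thm.main}. Give each mechanism the dataset $x^1$ with probability $t$ and $x^0$ otherwise, independently. Let $g$ be the adversary's output and let $\mu(t)=\E[g]$. Then $\mu'(t)=\sum_i\partial_i$, where $\partial_i$ is the effect on $\E[g]$ of switching the dataset of $\cM_i$. Privacy gives $\partial_i\lesssim\eps\mu$, and summing over $i$ gives the hybrid bound.

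To do better, we apply the privacy of $\cM_i$ to a smaller statistic. Suppose an adversary who simulates everything except $\cM_i$ can compute a number $W$ whose mean does not depend on the dataset of $\cM_i$. Then $\partial_i$ is also the effect of the switch on $\E[g-W]$, so $\partial_i\lesssim\eps\,\E|g-W|$.

This adversary cannot compute the current expected value of $g$, because it lacks the state of $\cM_i$. It can compute the \emph{fallback value} $H$, the expected value of $g$ if $\cM_i$ were never to answer again. We let $W$ move in proportion to $H$ while the other parties act, and hold $W$ fixed while $\cM_i$ acts. Then $W$ is a martingale on either dataset.

Halting is what makes $W$ track $g$. At each of its turns, $\cM_i$ halts with probability $p$, and the true expected value then jumps to $H$. So $H$ can be far from the true value only if the turns of $\cM_i$ move the true value a lot. We measure this movement by a cost $\Gamma_i$ and prove two lemmas:
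\[
\text{(Budget)}\quad\sum_i\Gamma_i\le\ln(1/\tau),\qquad\qquad
\text{(Tracking)}\quad\E|g-W|\lesssim\mu\sqrt{\Gamma_i/p}\ \text{ for }\Gamma_i\le p .
\]
Here $\tau$ is a floor that we put under $g$. By Cauchy--Schwarz, $\mu'\lesssim\eps\sqrt{(k/p)\ln(1/\tau)}\,\mu$, and integrating over $t$ proves the theorem.

\subsection{Related Work}

Theorem~\ref{thm.stat} has been extended to adaptively chosen privacy parameters \cite{Han23} and to continual mechanisms \cite{HSV24}, in both cases for statistical privacy. Noninteractive $(\eps,0)$-CDP mechanisms can be reduced to statistically private ones by the dense model theorem \cite{RTTV08,MPRV09}.

Theorem~\ref{thm.fail} combines two known ideas. Secure computation can emulate a curator \cite{DKMMN06,BNO08,MPRV09}, and a party in a protocol can be viewed as an interactive mechanism \cite{VW21}. The result is analogous to the failure of parallel repetition for arguments \cite{BIN97}.

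Haitner \cite{Hai13} introduced random termination to repair parallel repetition. The analysis was developed in \cite{HPWP10} and made tight by Berman, Haitner and Tsfadia \cite{BHT20}, who also lose a factor of $1/p$ in the number of repetitions. The ratios of fallback values that we use correspond to the distribution induced by their reduction, and the tracking lemma plays the role of their smooth KL-divergence bound. Those works bound the success of a cheating prover in synchronous repetitions. We need a multiplicative comparison of two experiments under an arbitrary schedule, and our reduction only observes. Fallback values also resemble the backup values used in coin flipping \cite{Cle86}.

Secure aggregation tolerates dropouts when there are enough honest clients \cite{Bon17}. Exact information-theoretic aggregation is impossible when the colluders can be as numerous as the survivors \cite{ZS21}. Corollary~\ref{cor.drop} is a quantitative bound for approximate answers and computational privacy.

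For two parties, sufficiently accurate CDP protocols for XOR and inner product imply key agreement \cite{HNOSS20,HMST22} and OT \cite{HMSS19,HMSTY25}. The proof of Theorem~\ref{thm.ka} adapts the random-subset idea of \cite{HMST22} to many parties.

\section{Conventions and a Basic Inequality}

When we say that a list of $k(\kappa)$ mechanisms is CDP, one size bound and one negligible function serve the whole list. Circuits may use fixed real constants and toss biased coins. Rounding these to polynomially many bits changes probabilities negligibly.

Privacy bounds the change in any efficient statistic in terms of its typical size.

\begin{lemma}\label{lem.stat}
Let $\cM$ be $(\eps,\delta)$-CDP and let $x^0,x^1$ be neighboring. Suppose an efficient adversary interacts with $\cM(x^b)$ and outputs a number $h\in[-a,a]$. Let $\E^b$ denote expectation in this experiment, and let $\E$ be any convex combination of $\E^0$ and $\E^1$. Then
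\[
|\E^1h-\E^0h|\le(e^\eps-1)\,\E|h|+2a(\delta+\negl).
\]
\end{lemma}

\begin{proof}
For an output $w\in[0,1]$, consider the adversary that accepts with probability $w$. Definition~\ref{def.cdp} gives
\[
|\E^1w-\E^0w|\le(e^\eps-1)\min_b\E^bw+\delta+\negl\le(e^\eps-1)\E w+\delta+\negl .
\]
Apply this to the positive and negative parts of $h/a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.hybrid}]
Let $a_j$ be the acceptance probability when the first $j$ mechanisms hold $x^1$ and the rest hold $x^0$. Together, $B$ and the mechanisms other than $\cM_j$ form an efficient adversary against $\cM_j$. Applying Definition~\ref{def.cdp} to this adversary and to its negation gives $a_j\le\phi_{\eps,\delta+\negl}(a_{j-1})$. The function $\phi$ is nondecreasing, so we may iterate.
\end{proof}

\section{The Budget and Tracking Lemmas}\label{sec.lemmas}

This section is purely probabilistic. Fix a finite probability space with measure $P$ and a filtration $\cF_0\subseteq\cdots\subseteq\cF_N$, with $\cF_0$ trivial and $N\ge1$. Let $g$ be $\cF_N$-measurable with values in $[\tau,1]$, where $\tau>0$. Define
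\[
G_s=\E[g\mid\cF_s],\qquad\mu=G_0,\qquad\omega_s=G_s/G_{s-1},\qquad
d_s=\E[(1-\sqrt{\omega_s})^2\mid\cF_{s-1}].
\]
Let $Q$ be the probability measure with density $g/\mu$ relative to $P$. For every $\cF_s$-measurable $Y$,
\begin{equation}\label{eq.tilt}
\E_Q[Y\mid\cF_{s-1}]=\E[\omega_sY\mid\cF_{s-1}].
\end{equation}
Since $\E[\omega_s\mid\cF_{s-1}]=1$, it follows that
\begin{equation}\label{eq.omega}
\E_Q[\omega_s^{-1}\mid\cF_{s-1}]=1,\qquad\E_Q[\omega_s^{-1/2}\mid\cF_{s-1}]=1-d_s/2 .
\end{equation}

\begin{lemma}[Budget]\label{lem.budget}
$\E_Q\sum_{s=1}^Nd_s\le\ln(1/\tau)$.
\end{lemma}

\begin{proof}
We have $\ln\omega\ge2-2\omega^{-1/2}$ for all $\omega>0$. By \eqref{eq.omega}, $\E_Qd_s\le\E_Q\ln\omega_s$. Finally, $\sum_s\ln\omega_s=\ln(g/\mu)\le\ln(1/\tau)$.
\end{proof}

The next definition lists what we need from one halting mechanism.

\begin{definition}[Fallback]\label{def.fallback}
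A \emph{$p$-fallback} consists of a random set $O\subseteq\{1,\ldots,N\}$ of \emph{own steps}, with $\{s\in O\}\in\cF_{s-1}$, and an adapted process $H_s\in[\tau,1]$, such that:
\begin{enumerate}
\item[(F1)] if $s\notin O$, then $\E[H_s\mid\cF_{s-1}]=H_{s-1}$;
\item[(F2)] if $s\in O$, then $\Pr[G_s=H_{s-1}\mid\cF_{s-1}]\ge p$;
\item[(F3)] $H_N=g$.
\end{enumerate}
Its \emph{cost} is $\Gamma=\E_Q\sum_{s\in O}d_s$. Its \emph{multiplier} and \emph{tracker} are
\[
L_s=\prod_{u\in O,\ u\le s}\frac{H_{u-1}}{H_u},\qquad W_s=L_sH_s .
\]
\end{definition}

The tracker is unchanged at own steps, and the multiplier is unchanged at other steps. By (F1), $W$ is therefore a martingale. It can become very large, whereas Lemma~\ref{lem.stat} needs a bounded statistic. We therefore stop it, using an estimate of $L$.

\begin{lemma}[Tracking]\label{lem.track}
Fix a $p$-fallback and let $\gamma=\Gamma/p$. Let $\hat L$ be an adapted process that changes only at own steps and satisfies $\frac23\hat L_s\le L_s\le\frac32\hat L_s$. Let $\sigma$ be the first $s$ with $\hat L_s>6$, or $N$ if there is none. Then $0\le W_\sigma\le9$, and
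\[
\E|g-W_\sigma|\le\mu\,(10\sqrt\gamma+91\gamma).
\]
\end{lemma}

\begin{proof}
Let $A$ be the event that $\hat L_s>6$ for some $s$. We have $\sigma\ge1$, and $L_s\le9$ for $s<\sigma$. On $A$, step $\sigma$ is an own step, so $L_\sigma>4$ and $W_\sigma=W_{\sigma-1}\le9$. Off $A$, we have $\sigma=N$, $L_N\le9$ and $W_\sigma=L_Ng\le9$.

Define
\[
R_s=H_s/G_s,\qquad X_s=W_s/G_s=L_sR_s,\qquad a_s=(1-\sqrt{R_s})^2 .
\]
By (F3), $R_N=1$ and $a_N=0$. By (F1) and \eqref{eq.tilt}, $\E_Q[R_s\mid\cF_{s-1}]=R_{s-1}$ for $s\notin O$. For $s\in O$, (F2) says that $\omega_s=R_{s-1}$ with conditional probability at least $p$. Hence
\begin{equation}\label{eq.own}
a_{s-1}\le d_s/p\qquad\text{and}\qquad R_{s-1}\le1/p\qquad(s\in O).
\end{equation}

\paragraph{Step 1: $\E_Qa_\sigma\le\gamma$.}
Let $\sigma'$ be the least $s\ge\sigma$ such that $s=N$ or $s+1\in O$. This is a stopping time. From $\sigma$ to $\sigma'$ the process $R$ is a $Q$-martingale, and $R\mapsto(1-\sqrt R)^2$ is convex. Using $a_N=0$ and \eqref{eq.own},
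\[
\E_Qa_\sigma\le\E_Qa_{\sigma'}\le\E_Q\sum_{s\in O}a_{s-1}\le\gamma .
\]

\paragraph{Step 2: $\E_Q(1-\sqrt{X_\sigma})^2\le6\gamma$.}
For $s\le\sigma$, consider the potential
\[
\Phi_s=(1-\sqrt{X_s})^2-\sqrt{L_s}\,a_s\,\mathbf 1[s<\sigma].
\]
Then $\Phi_0=0$ and $\Phi_\sigma=(1-\sqrt{X_\sigma})^2$. We bound its drift at a step $s\le\sigma$.

Suppose $s\notin O$. Then either $s<\sigma$, or $s=N$ and $a_s=0$. So the indicator can be dropped from both $\Phi_{s-1}$ and $\Phi_s$. The identity
\[
(1-\sqrt{LR})^2-\sqrt L\,(1-\sqrt R)^2=(1-\sqrt L)(1-\sqrt L\,R)
\]
shows that the potential is affine in $R$ for fixed $L$. Since $L_s=L_{s-1}$, the drift under $Q$ is zero.

Suppose $s\in O$. Then $X_s=X_{s-1}/\omega_s$, so by \eqref{eq.omega},
\[
\E_Q[\Phi_s\mid\cF_{s-1}]\le\E_Q[(1-\sqrt{X_s})^2\mid\cF_{s-1}]=(1-\sqrt{X_{s-1}})^2+\sqrt{X_{s-1}}\,d_s .
\]
By \eqref{eq.own} and $L_{s-1}\le9$, the drift is at most
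\[
\sqrt{L_{s-1}}\,\big(a_{s-1}+\sqrt{R_{s-1}}\,d_s\big)\le6d_s/p .
\]
Summing the drifts over $s\le\sigma$ proves Step 2.

\paragraph{Step 3: the bound.}
Off $A$ we have $|g-W_\sigma|=g\,|1-X_\sigma|$. On $A$ we use $|g-W_\sigma|\le g+G_\sigma X_\sigma$. Since $Q$ has density $G_\sigma/\mu$ on $\cF_\sigma$,
\[
\E|g-W_\sigma|\le\mu\,\Big(\E_Q\big[|1-X_\sigma|\,\mathbf 1_{A^c}\big]+\E_Q\big[(1+X_\sigma)\,\mathbf 1_A\big]\Big).
\]
Off $A$, $X_\sigma=L_N\le9$, so $|1-X_\sigma|\le4\,|1-\sqrt{X_\sigma}|$. By Step 2 and Cauchy--Schwarz, the first expectation is at most $4\sqrt{6\gamma}\le10\sqrt\gamma$.

On $A$, write $y=\sqrt{X_\sigma}$ and $z=\sqrt{R_\sigma}$. Since $L_\sigma>4$ we have $y\ge2z$, and therefore
\[
1\le(y-1)+2(1-z),\qquad y\le2(y-1)+2(1-z).
\]
By Cauchy--Schwarz, $1+y^2\le(5+8)\big((1-y)^2+(1-z)^2\big)$. By Steps 1 and 2, the second expectation is at most $13\cdot7\gamma=91\gamma$.
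\end{proof}

\section{Concurrent Composition of Halting Mechanisms}

We prove Theorem~\ref{thm.main} in the following form.

\begin{proposition}\label{prop.main}
Let $\cM_1,\ldots,\cM_k$ and $\nu$ be as in Theorem~\ref{thm.main}, and let $1/\poly(\kappa)\le\tau\le1/2$. For every polynomial size bound and all large $\kappa$, every adversary within that bound satisfies
\[
P_1\le\exp\big(16\nu\sqrt{\ln(1/\tau)}\big)\Big(P_0+3\tau+20\sum_i\delta_i\Big).
\]
\end{proposition}

\begin{proof}
Fix $B$ and $x^0,x^1$. Let $g=1$ if $B$ accepts, and $g=\tau$ otherwise.

\paragraph{The interpolated experiment.}
For $t\in[0,1]$, let each $\cM_i$ run on $x^{b_i}$, where the $b_i$ are independent Bernoulli$(t)$ bits. We draw $b_i$ when $\cM_i$ first needs it, and treat it as part of the hidden state of $\cM_i$.

Divide the execution into steps. Each step is either one move of $B$ or one answer of a mechanism, and uses fresh coins. By padding, there are exactly $N\le\poly(\kappa)$ steps. Let $\cF_s$ be generated by all messages and all states through step $s$, and let $\mu(t)=\E[g]$. Then
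\begin{equation}\label{eq.ends}
\mu(0)\le P_0+\tau,\qquad\mu(1)\ge P_1,\qquad\mu'(t)=\sum_{i=1}^k\partial_i,\quad\text{where }\partial_i=\E^{i,1}[g]-\E^{i,0}[g].
\end{equation}
Here $\E^{i,b}$ refers to the experiment in which $b_i$ is fixed to $b$. Now fix $t\in(0,1)$ and use the notation of Section~\ref{sec.lemmas}.

\paragraph{A fallback for each mechanism.}
Fix $i$. The \emph{view} after step $s$ consists of all messages so far and the states of all parties other than $\cM_i$. Let $O_i$ be the set of steps at which $\cM_i$, not having halted yet, must answer a query. Let $H_s$ be the expected value of $g$ when the execution is continued from the view after step $s$, with every further query to $\cM_i$ answered by $\bot$. It is a function of the view.

This is a $p_i$-fallback. A step outside $O_i$ changes the view in the same way in the real execution and in the continuation that defines $H$, which gives (F1). At a step in $O_i$, the mechanism halts with probability $p_i$, and in that case $G_s=H_s=H_{s-1}$. This gives (F2), and (F3) is immediate.

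Let $\Gamma_i$ be the cost and let $\gamma_i=\Gamma_i/p_i$. The sets $O_1,\ldots,O_k$ are disjoint, so Lemma~\ref{lem.budget} gives
\begin{equation}\label{eq.budget}
\sum_i\Gamma_i\le\ln(1/\tau).
\end{equation}
The argument for (F1) does not involve $b_i$. So the tracker $W$ is also a martingale under $\E^{i,0}$ and under $\E^{i,1}$, with the same starting value $H_0$. For every stopping time $\sigma$ of the views, it follows that
\begin{equation}\label{eq.control}
\partial_i=\E^{i,1}[g-W_\sigma]-\E^{i,0}[g-W_\sigma].
\end{equation}

\paragraph{Computing the tracker.}
Let $\zeta=\tau/(4k)$. A view is a string of polynomial length, the continuation that defines $H$ can be sampled efficiently, and $H\ge\tau$. Average polynomially many sampled continuations. By Hoeffding's inequality and a union bound over all views, some fixing of the coins gives a deterministic polynomial-size circuit $\hat H$ that is within a factor $e^{\pm\zeta/(100N)}$ of $H$ on every view.

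Define $\hat L$ and $\hat W$ from $\hat H$ as in Definition~\ref{def.fallback}. They are within a factor $e^{\pm3\zeta/100}$ of $L$ and $W$. Let $\sigma$ be the stopping time of Lemma~\ref{lem.track}. Since $W_\sigma\le9$, the statistic $\hat h=g-\hat W_\sigma$ satisfies
\[
|\hat h-(g-W_\sigma)|\le\zeta\qquad\text{and}\qquad|\hat h|\le10 .
\]
Consider the adversary against $\cM_i$ that runs $B$ and the other mechanisms to the end and outputs $\hat h$. Its size is bounded by a polynomial that does not depend on $i$ or $t$.

\paragraph{Bounding the derivative.}
On views, $\E=t\,\E^{i,1}+(1-t)\,\E^{i,0}$. Combining \eqref{eq.control}, Lemma~\ref{lem.stat} and Lemma~\ref{lem.track}, and using $e^{\eps_i}-1\le2$, we get
\[
\partial_i\le(e^{\eps_i}-1)\,\mu\,(10\sqrt{\gamma_i}+91\gamma_i)+20(\delta_i+\negl)+4\zeta .
\]
If $\sqrt{\gamma_i}\le1/16$, then $10\sqrt{\gamma_i}+91\gamma_i\le16\sqrt{\gamma_i}$. Otherwise $1\le16\sqrt{\gamma_i}$, and we apply Lemma~\ref{lem.stat} directly to $h=g$. In both cases,
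\[
\partial_i\le16(e^{\eps_i}-1)\,\mu\sqrt{\Gamma_i/p_i}+20(\delta_i+\negl)+4\zeta .
\]
Sum over $i$, and use Cauchy--Schwarz and \eqref{eq.budget}. For large $\kappa$ we have $20k\cdot\negl\le\tau$, so for every $t\in(0,1)$,
\[
\mu'(t)\le\lambda\,\mu(t)+\Delta,\qquad\text{where }\lambda=16\nu\sqrt{\ln(1/\tau)},\quad\Delta=2\tau+20\sum_i\delta_i .
\]
Thus $(e^{-\lambda t}\mu(t))'\le\Delta$, and $\mu(1)\le e^\lambda(\mu(0)+\Delta)$. Now apply \eqref{eq.ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $\tau=\delta'e^{-\eps'}/3$, which is at least $1/\poly(\kappa)$. Write $a=16\nu$ and $l=\ln(3/\delta')$, so that $\eps'=a\sqrt l+a^2$. Then $a^2\ln(1/\tau)=a^2(l+\eps')\le(\eps')^2$. Proposition~\ref{prop.main} gives $P_1\le e^{\eps'}P_0+\delta'+20e^{\eps'}\sum_i\delta_i$ for all large $\kappa$.
\end{proof}

The adversaries in the proof of Proposition~\ref{prop.main} run $B$ and the other mechanisms faithfully, and then compute a function of what they saw. So the proposition needs privacy only against this semi-honest coalition.

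\begin{proof}[Proof of Corollary~\ref{cor.drop}]
Let $\theta=100(\alpha+1)/k$. We may assume $\theta\le1$. Define a mechanism $\cM_i$ on a bit $b$ that runs client $i$ with input $x_i=0$ if $b=0$, and with $x_i\sim\mathrm{Bernoulli}(\theta)$ if $b=1$. It is $p$-halting. Switching $b$ from $0$ to $1$ multiplies acceptance probabilities by a factor between $1-\theta+\theta e^{-\eps}$ and $1-\theta+\theta e^{\eps}$, up to negligible additive terms. The product of these two numbers is at least $1$. So $\cM_i$ is $(\tilde\eps,0)$-CDP against the semi-honest coalition, with $e^{\tilde\eps}-1=\theta(e^\eps-1)\le2\theta\eps$.

Let $B$ be the server, accepting if its output exceeds $\alpha$. Then $P_0\le0.1$. For $b=1$, condition on any $U$ with $|U|\ge k/2$. The sum $\sum_{i\in U}x_i$ is binomial with mean at least $50(\alpha+1)$, so by Chebyshev's inequality it exceeds $2\alpha$ with probability at least $0.9$. Hence $P_1\ge0.8$.

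Proposition~\ref{prop.main} with $\tau=0.01$ now forces $\nu\ge1/20$. Since $\nu\le2\theta\eps\sqrt{k/p}$, we conclude that $\alpha+1\ge\sqrt{pk}/(4000\eps)$.
\end{proof}

\section{Attacks from Oblivious Transfer}

We use general secure computation, in its standard stand-alone form.

\begin{theorem}[\cite{GMW87,Gol04,Goy11}]\label{thm.mpc}
Assume OT exists. Every efficient randomized functionality $\Psi$ with $m\le\poly(\kappa)$ parties has an efficient protocol that is secure with abort against static malicious corruption of up to $m-1$ parties. If the OT has a constant number of rounds, so does the protocol, with a constant that does not depend on $m$ or $\Psi$.
\end{theorem}

Security means that for each efficient adversary there is a simulator for the following ideal experiment. The simulator submits inputs for the corrupted parties, receives the output of $\Psi$, and decides whether the honest parties receive it too. The simulator's output and the honest outputs are jointly computationally indistinguishable from the real adversary's view and the real honest outputs.

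\begin{lemma}\label{lem.realize}
Assume OT exists. Let $\Psi(x_1,\ldots,x_m)$ be efficient, and $(\eps,\delta)$-DP in each argument for every fixing of the others. Then there are $(\eps,\delta)$-CDP mechanisms $\cM_1,\ldots,\cM_m$ and an efficient adversary whose output, after interacting with their concurrent composition on $x$, is computationally indistinguishable from $\Psi(x,\ldots,x)$. The adversary makes a fixed number $r$ of queries to each mechanism. With constant-round OT, $r$ is a constant.
\end{lemma}

\begin{proof}
Take the protocol of Theorem~\ref{thm.mpc} that gives every party the output of $\Psi$. Let $\cM_i$ play party $i$, with its dataset as input. It reads each query as the other parties' messages from the previous round, and answers with its messages for the next round. Its last answer is its output. An adversary that delivers all messages faithfully obtains the output of an honest execution.

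Any adversary against $\cM_i$ alone is a malicious adversary that corrupts all parties except $i$. In the ideal experiment, the simulator chooses their inputs independently of $x_i$. Its output and the output of party $i$ are then a post-processing of one sample of $\Psi$. So the ideal experiment is $(\eps,\delta)$-DP in $x_i$. Real and ideal acceptance probabilities differ negligibly, and $e^\eps\le\poly(\kappa)$. Applying this to a worst-case sequence of indices, datasets and adversaries shows that the mechanisms are $(\eps,\delta)$-CDP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fail}]
Let $a_j=\phi_{\eps,\delta}^{\circ j}(\alpha)$, and let $\Psi(b_1,\ldots,b_k)$ output $1$ with probability $a_{b_1+\cdots+b_k}$ and $0$ otherwise. The definition of $\phi$ gives
\[
a_j\le a_{j+1},\qquad a_{j+1}\le e^\eps a_j+\delta,\qquad1-a_j\le e^\eps(1-a_{j+1})+\delta .
\]
So $\Psi$ is $(\eps,\delta)$-DP in each argument. Apply Lemma~\ref{lem.realize}, and accept on output $1$.
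\end{proof}

The two special cases in the introduction use the fact that $\phi_{\eps,\delta}(a)=a'$ whenever $a':=e^\eps a+\delta\le1/2$. This holds because $1-a-\delta\le1-e^{-\eps}a'\le e^\eps(1-a')$.

\begin{proof}[Proof of Theorem~\ref{thm.tight}]
Let $r$ be the constant of Lemma~\ref{lem.realize}, and put $m=\lfloor1/(2rp)\rfloor$ and $n=\lfloor k/(2m)\rfloor$. For small $c$ we have $m\ge1/(4rp)$ and $pk\ge1$. Hence $m\le k/2$ and $n\ge k/(4m)\ge pk/2$.

Let $\Psi(b_1,\ldots,b_m)\in\{\pm1\}$ equal $+1$ with odds $\exp(\eps(\sum_jb_j-m/2))$. It is $(\eps,0)$-DP in each argument. On input $(b,\ldots,b)$ it is randomized response on $b$ with parameter $m\eps/2$. Form $2n$ groups of $m$ mechanisms, each consisting of the $p$-halting versions of the mechanisms that Lemma~\ref{lem.realize} gives for $\Psi$. Any remaining mechanisms ignore the dataset.

The adversary runs the protocol in each group. A group finishes with probability $(1-p)^{rm}\ge1/2$, independently of the data and of the other groups. So with probability at least $1/2$, at least $n$ groups finish. The adversary accepts if this happens and the first $n$ outputs have sum at least $z\sqrt n$.

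There is an absolute constant $K\ge1$ such that a sum of $n$ fair signs is at least $z\sqrt n$ with probability at least $e^{-Kz^2}$, for all $1\le z\le\sqrt n$. Take $z^2=\ln(1/\delta')/(4K)$, which is in this range because $e^{-pk}\le\delta'\le c$. Let
\[
\lambda=\frac{m\eps}{2}\sqrt n\ \ge\ \frac{\eps\sqrt{k/p}}{8\sqrt r}.
\]
Every accepted sequence of outputs has likelihood ratio at least $e^{z\lambda}$. So, up to negligible terms, $P_1\ge(\delta')^{1/4}/2$ and $P_0\le e^{-z\lambda}P_1$. For small $c$ we have $\eps'\le z\lambda/2$, and therefore
\[
P_1-e^{\eps'}P_0\ \ge\ (1-e^{-\lambda/2})\frac{(\delta')^{1/4}}2-\negl\ \ge\ \frac{\min\{1,\lambda\}}{6}(\delta')^{1/4}-\negl .
\]
The upper bound on $\delta'$ gives $\min\{1,\lambda\}\ge\sqrt{\delta'/c}\,/(8\sqrt r)$. So for small $c$ the right side is at least $2\delta'-\negl$.
\end{proof}

Without halting, one can take $m=k$ and apply this $\Psi$ independently to every row of a dataset in $\{0,1\}^d$. Each mechanism is still $(\eps,0)$-CDP, and $O(\log(2d)/\eps)$ concurrent sessions reveal the whole dataset with probability $0.99$. Under Theorem~\ref{thm.stat}, $\Omega(1/\eps^2)$ statistically private sessions are needed to learn even one row.

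\section{Key Agreement from a Failure of Composition}

We construct a weak bit agreement and then apply Holenstein's amplification theorem.

\begin{theorem}[\cite{Hol05}]\label{thm.hol}
Let $a,b\in(0,1]$ be constants with $b>(1-a)/(1+a)$. Suppose an efficient two-party protocol produces two bits that agree with probability at least $(1+a)/2$. Suppose that, conditioned on agreement, no efficient eavesdropper predicts the bit with probability more than $1-b/2$ for infinitely many $\kappa$. Then key agreement exists.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.ka}]
We take $C$ and $\kappa$ large. The hybrid argument gives $P_1-P_0\le2k\eps$, so $k\ge C^2/4$ is large as well.

Let $\psi(t_1,\ldots,t_k)$ be the probability that $B$ accepts when $\cM_i$ runs on $x^{b_i}$, for independent $b_i\sim\mathrm{Bernoulli}(t_i)$. This function is multilinear with values in $[0,1]$. So its first partial derivatives are at most $1$, and its second at most $2$, in absolute value. Let $\mu(t)=\psi(t,\ldots,t)$ and $\xi=\eps/k^2$. Then $\mu(1-\xi)-\mu(\xi)\ge C\eps\sqrt k-2k\xi$, so we can fix $t\in[\xi,1-\xi]$ with
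\[
\beta:=\mu'(t)\ge C\eps\sqrt k/2 .
\]
Let $\ell=\lceil(100\,\xi\eps)^{-2}\rceil$. This is polynomial in $\kappa$, and $0.01\le\xi\eps\sqrt\ell\le0.02$.

\paragraph{The protocol.}
\begin{enumerate}
\item Alice announces a uniform $u\in\{\pm1\}^k$. She owns the indices with $u_i=1$, and Bob owns the others. The owner of $i$ privately draws $Y_i$ uniformly from $[-1,1]$.
\item They repeat the following $\ell$ times with fresh coins. Alice announces a uniform permutation $\pi$. The owner of $i$ draws $b_i\sim\mathrm{Bernoulli}(t+\xi Y_i)$ and plays $\cM_{\pi(i)}(x^{b_i})$. Alice plays $B$. All queries and answers, and the decision of $B$, are public. Let $T_j$ be the public record of run $j$, including $\pi$.
\item Let $f$ be the fraction of accepting runs, and let $\hat S=k(f-\mu(t))/(\xi\beta)$. Let $S_A$ and $S_B$ be the sums of Alice's and Bob's values $Y_i$. Alice outputs $\sgn(2S_A-\hat S)$, and Bob outputs $\sgn(\hat S-2S_B)$.
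\end{enumerate}
The eavesdropper sees $u$ and $T=(T_1,\ldots,T_\ell)$. The law of $(Y,T)$ does not depend on who plays which mechanism, so $u$ is independent of $(Y,T)$. The outputs can be made unbiased by multiplying both by a public random sign.

\paragraph{Agreement.}
Let $S=\sum_iY_i$ and $D=\sum_iu_iY_i$. The outputs are the signs of $D+(S-\hat S)$ and $D-(S-\hat S)$. Expand $\psi$ at $(t,\ldots,t)$ and average over $\pi$. Given $Y$, a run accepts with probability
\[
\mu(t)+\xi\beta S/k\pm\xi^2k^2 .
\]
So, given $Y$, the estimate $\hat S$ of $S$ has bias at most $\xi k^3/\beta\le2\sqrt k/C$. Its standard deviation is at most $k/(2\xi\beta\sqrt\ell)\le100\sqrt k/C$.

For large $C$, Chebyshev's inequality gives $|\hat S-S|<\sqrt k/1000$ except with probability $0.001$. The central limit theorem gives $|D|>\sqrt k/1000$ except with probability $0.002$. Hence both outputs equal $\sgn(D)$ with probability at least $0.997$.

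\paragraph{Secrecy.}
Suppose an efficient $v(u,T)\in\{\pm1\}$ predicts the bit with probability more than $0.96$, conditioned on agreement. Then $v=\sgn(D)$ with probability at least $0.95$. We have $\E D^2=k/3$ and $\E D^4\le3(\E D^2)^2$, so H\"older's inequality gives $\E|D|\ge\sqrt k/3$. By Cauchy--Schwarz,
\begin{equation}\label{eq.eve}
\E[vD]\ge\sqrt k/3-2\sqrt{0.05\,k/3}>0.07\sqrt k .
\end{equation}
Define $v_i(T)=\E_u[u_i\,v(u,T)]$. Then $\E[vD]=\sum_i\E[v_i(T)Y_i]$, and $\sum_iv_i(T)^2\le1$ by Parseval's identity. We claim that
\begin{equation}\label{eq.claim}
\E[v_i(T)Y_i]\le0.02\sqrt{\E[v_i^2]}+0.01/\sqrt k .
\end{equation}
Summing over $i$ then gives $\E[vD]\le0.03\sqrt k$, which contradicts \eqref{eq.eve}.

To prove \eqref{eq.claim}, fix the values $Y_{i'}$ for $i'\ne i$, and let $\rho(y)$ be the expectation of $v_i(T)$ given $Y_i=y$. Given $Y$, the records are independent. Each is a mixture, with weights $t+\xi y$ and $1-t-\xi y$, of its laws for $b_i=1$ and $b_i=0$. Write $\E^1$ and $\E^0$ for expectations under these two laws, and let
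\[
w_j(z)=\E[v_i(T)\mid Y,\,T_j=z]-\rho(y).
\]
Differentiating the product measure gives $\rho'(y)=\xi\sum_j(\E^1w_j-\E^0w_j)$.

We have $|w_j|\le2$, and $w_j$ can be estimated to any inverse polynomial accuracy by sampling $u$ and the other records. For each fixed permutation $\pi$ in run $j$, the record $T_j$ is the output of an efficient adversary against $\cM_{\pi(i)}$. Apply Lemma~\ref{lem.stat} to the estimate of $w_j$, and average over $\pi$. With accurate enough estimates, this gives
\[
|\rho'(y)|\le2\xi\eps\sum_j\E\big[|w_j(T_j)|\,\big|\,Y\big]+0.02/\sqrt k\le2\xi\eps\sqrt{\ell\;\E[v_i^2\mid Y]}+0.02/\sqrt k .
\]
The second inequality holds because, given $Y$, the variables $w_j(T_j)$ are projections of $v_i(T)$ onto mutually orthogonal subspaces. Integration by parts gives
\[
\E[\rho(Y_i)Y_i]=\int_{-1}^1\rho'(y)\,\frac{1-y^2}{4}\,dy\le\tfrac12\,\E|\rho'(Y_i)| .
\]
Average over the other coordinates of $Y$, and use Jensen's inequality and $\xi\eps\sqrt\ell\le0.02$. This proves \eqref{eq.claim}.

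Theorem~\ref{thm.hol} now applies with $a=0.994$ and $b=0.08$.
\end{proof}

\end{document}
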